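\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{define}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand\Z{\mathbb Z}
\newcommand\Q{\mathbb Q}
\newcommand\C{\mathbb C}
\newcommand\F{\mathbb F}
\newcommand\abs[1]{\left|#1\right|}
\newcommand\norm[1]{\|#1\|}
\newcommand\Lrel{L^{\mathrm{rel}}}
\newcommand\re{\operatorname{Re}}

\title{Strongly automatic semigroups and polynomial division}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
This article gives a short elementary proof of Mercat's criterion for the
strong automaticity of semigroups of expansions in base $\beta$. One direction
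comes from the triangle inequality, and the other from rounding a sinusoid of
slowly varying amplitude. The second argument also gives an explicit set of
integer digits, whose size is optimal for infinitely many bases.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Organisation of the article}

A semigroup is called strongly automatic when a finite automaton can decide
whether two words, read in parallel, represent the same element. The notion is
due to Mercat, and our purpose is to give a simple proof of his main theorem
\cite[Theorem 1.1]{Mer}, in the following slightly more precise form.

When $\beta$ is algebraic, we write $f=f_0+f_1X+\dots+f_dX^d$ for its minimal
polynomial, normalised to have coprime integer coefficients, and we put
$\ell:=\abs{f_0}+\dots+\abs{f_d}$. The conjugates of $\beta$ are the complex
roots of $f$.

\begin{thm}\label{main}
Let $\beta\in\C$, let $A\subset\C$ be finite and nonempty, and let $\Gamma$ be
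the semigroup generated by the maps
\[ g_a : x\mapsto \beta x+a, \qquad a\in A. \]
\begin{enumerate}
\item If $\beta$ is transcendental, or is algebraic with no conjugate of
modulus $1$, then $\Gamma$ is strongly automatic.
\item If $\beta$ is algebraic with a conjugate of modulus $1$, and if $A$
contains $\{0,1,\dots,\lfloor \ell/2\rfloor\}$, then $\Gamma$ is not strongly
automatic.
\end{enumerate}
\end{thm}

Section \ref{recall} states the two textbook facts on automata that we use.
The only other tool is Gauss's lemma. Section \ref{sa} reduces the theorem to
the finiteness of a set of carries, and Section \ref{beta} decides when this
set is finite (Propositions \ref{direct} and \ref{converse}). Section
\ref{examples} contains examples and discusses earlier work, in particular
that of Frougny \cite{Fro}, to whom the use of polynomial division is due.

\subsection{Motivation}

Both halves of the proof can be seen on polynomials of degree one. Write
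$\norm{P}$ for the largest modulus of a coefficient of $P$.

Take first $\beta=3$ and $A=\{0,1,3\}$. Subtracting digit by digit the two
sides of a relation, such as $g_0g_1=g_3g_0$, gives an integer polynomial $P$
with $\norm P\le3$ and $P(3)=0$. So $P=(X-3)Q$, and the coefficients of $Q$ are
the carries that appear when the relation is checked by hand. Since
\[ 3\ge\norm{(X-3)Q}\ge 3\norm Q-\norm{XQ}=2\norm Q, \]
every carry is $-1$, $0$ or $1$, and three states are enough.

Take now $\beta=1$ and $A=\{0,1\}$, and let $Q$ have the coefficients
\[ 1,\ 2,\ \dots,\ n-1,\ n,\ n-1,\ \dots,\ 2,\ 1. \]
Then $\norm{(X-1)Q}=1$, so we again have a relation, but its carries go up to
$n$. For any other root of modulus $1$, we will multiply this tent by a
sinusoid and round the result to integers.

\section{Reminders on automata and rational languages}\label{recall}

Let $\Sigma$ be a finite alphabet. We denote by $\Sigma^*$ the set of finite
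words over $\Sigma$, and by $\abs w$ the length of a word $w$. A language
$L\subseteq\Sigma^*$ is \textbf{rational} if a finite automaton recognises it.
The \textbf{residual} of $L$ by a word $w$ is the set
$\{w'\in\Sigma^*\mid ww'\in L\}$.

\begin{thm}[Myhill--Nerode]\label{nerode}
A language is rational if and only if it has finitely many residuals.
\end{thm}

\begin{prop}\label{inverse}
If $\Lambda$ is a finite alphabet, $\varphi:\Lambda^*\to\Sigma^*$ is a monoid
morphism and $L\subseteq\Sigma^*$ is rational, then $\varphi^{-1}(L)$ is
rational.
\end{prop}

Both statements can be found in \cite[Chapter 3]{HU}.

\section{Strongly automatic semigroups}\label{sa}

\subsection{The language of relations}

Products of maps are compositions, and $e$ denotes the identity map.

\begin{define}[\cite{Mer}]
The semigroup $\Gamma$ is \textbf{strongly automatic} if it has a finite
generating set $\Sigma$ for which the language
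\[ \Lrel_\Sigma:=\{(u_1,v_1)\dots(u_n,v_n)\in(\Sigma\times(\Sigma\cup\{e\}))^*
   \mid u_1\cdots u_n=v_1\cdots v_n\} \]
is rational.
\end{define}

We assume $\beta\neq0$ in the rest of this section.

\begin{notation}
For a word $w=(a_0,b_0)\dots(a_{n-1},b_{n-1})$ over $A\times A$, put
\[ [w]:=\sum_{i=0}^{n-1}(a_i-b_i)\beta^i, \]
and let $L_A$ be the set of words $w$ with $[w]=0$.
\end{notation}

The next lemma takes care of the letter $e$ and of the choice of $\Sigma$.

\begin{lemma}\label{generators}
\leavevmode
\begin{enumerate}
\item If $\beta$ is not a root of unity and $L_A$ is rational, then $\Gamma$ is
strongly automatic.
\item If $0\in A$ and $\Gamma$ is strongly automatic, then $L_A$ is rational.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $g_{a_0}\cdots g_{a_{n-1}}(x)=\beta^nx+\sum_i a_i\beta^i$. Hence
$w\in L_A$ if and only if
$g_{a_0}\cdots g_{a_{n-1}}=g_{b_0}\cdots g_{b_{n-1}}$.

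(1) Take $\Sigma=\{g_a\mid a\in A\}$. The slope $\beta^n$ of a product
determines $n$, so $e$ cannot occur in a word of $\Lrel_\Sigma$. Thus
$\Lrel_\Sigma$ is $L_A$, with each $a$ renamed $g_a$.

(2) Let $\Sigma$ be a generating set with $\Lrel_\Sigma$ rational. Given
$a,b\in A$, there are words $u\in\Sigma^*$ and $v\in(\Sigma\cup\{e\})^*$ of
equal length with products $g_a$ and $g_b$. Indeed, if $\beta$ is not a root of
unity, a map of slope $\beta$ is not a product of two elements of $\Gamma$, so
$g_a$ and $g_b$ belong to $\Sigma$. If $\beta^r=1$ with $r\ge1$, then
$g_a=g_ag_0^{rn}$ for all $n$, so we can take $u$ longer than a given word for
$g_b$, and pad the latter with $e$. The morphism $\varphi$ that sends the letter
$(a,b)$ to the word $(u,v)$ satisfies $L_A=\varphi^{-1}(\Lrel_\Sigma)$, and
Proposition \ref{inverse} applies.
\end{proof}

\subsection{Carries}

For a Laurent polynomial $P=\sum_ip_iX^i\in\C[X,X^{-1}]$, we write
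\[ P^+:=\sum_{i\ge0}p_iX^i,\qquad P^-:=\sum_{i<0}p_iX^i,\qquad
   \norm P:=\max_i\abs{p_i}. \]

\begin{define}
Let $D\subset\C$ be a finite set containing $0$. A \textbf{carry} of $D$ is a
number
\[ x=P^+(\beta)=-P^-(\beta), \]
where $P$ is a Laurent polynomial with coefficients in $D$ and $P(\beta)=0$.
\end{define}

\begin{lemma}\label{carries}
The language $L_A$ is rational if and only if $A-A$ has finitely many carries.
\end{lemma}

\begin{proof}
Since $[ww']=[w]+\beta^{\abs w}[w']$, the residual of $L_A$ by $w$ is
\[ \{w'\mid [w']=-\beta^{-\abs w}[w]\}. \]
The nonempty residuals therefore correspond bijectively to the numbers that can
be written both as $[w']$ and as $-\beta^{-\abs w}[w]$. These are exactly the
carries of $A-A$: the word $w'$ provides $P^+$ and the word $w$ provides $P^-$.
We conclude by Theorem \ref{nerode}.
\end{proof}

\section{Semigroups of expansions in base $\beta$}\label{beta}

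\subsection{Strong automaticity}

\begin{prop}\label{direct}
Let $\beta\ne0$ be transcendental, or algebraic with no conjugate of modulus
$1$. Then every finite set $D\subset\C$ containing $0$ has finitely many
carries.
\end{prop}

\begin{proof}
Choose a basis of the $\Q(\beta)$-vector space spanned by $D$. After dividing it
by a common denominator, each coordinate form $\lambda$ sends $D$ into
$\Z[\beta]$. A carry $x$ of $D$ is determined by its coordinates, and
$\lambda(x)$ is a carry of $\lambda(D)$. So we may assume $D\subset\Z[\beta]$.

Write each $t\in D$ as $T_t(\beta)$, with $T_t\in\Z[X]$ and $T_0=0$. Fix an
integer $m\ge1$ larger than the degrees of the $T_t$, and larger than $d$ if
$\beta$ is algebraic. Put $H:=m\max_t\norm{T_t}$. We show that every carry is
the value at $\beta$ of an integer polynomial $R$ of degree less than $m$ with
$\norm R$ bounded. There are only finitely many such polynomials.

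Let $x=P^+(\beta)=-P^-(\beta)$ be a carry, and put
\[ U:=\sum_{i\ge0}T_{p_i}X^i,\qquad V:=-\sum_{i<0}T_{p_i}X^i. \]
Then $U(\beta)=V(\beta)=x$ and $\norm U,\norm V\le H$. All exponents of $U$ are
at least $0$, and all exponents of $V$ are less than $m$.

If $\beta$ is transcendental, then $U=V$, and we take $R:=U$.

If $\beta$ is algebraic, Gauss's lemma gives $U-V=fQ$ with
$Q\in\Z[X,X^{-1}]$. Put
\[ R:=U-fQ^+=V+fQ^-. \]
The first expression has no negative exponent, and the second has no exponent
$\ge m$. So $R$ is an integer polynomial of degree less than $m$, with
$R(\beta)=x$ and $\norm R\le H+\ell\norm Q$.

It remains to bound $Q$. For every Laurent polynomial $S$ we have
$\norm{XS}=\norm S$, so the triangle inequality gives
$\norm{(X-\gamma)S}\ge\bigl|1-\abs\gamma\bigr|\,\norm S$ for all $\gamma\in\C$.
Applying this to each root $\gamma$ of $f$ in turn, we get
\begin{equation}\label{lower}
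 \norm{fQ}\ge c\,\norm Q,\qquad\text{where }
 c:=\abs{f_d}\prod_{f(\gamma)=0}\bigl|1-\abs\gamma\bigr|>0.
\end{equation}
Hence $\norm Q\le 2H/c$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(1)]
The hypothesis excludes roots of unity. If $\beta\neq0$, the result thus follows
from Proposition \ref{direct} and Lemmas \ref{carries} and \ref{generators}(1).
If $\beta=0$, the $g_a$ are constant maps. For these generators, a nonempty word
$(u_1,v_1)\dots(u_n,v_n)$ is a relation exactly when the first $v_i\neq e$
exists and equals $u_1$, which a finite automaton can check.
\end{proof}

\begin{rem}
Mercat also proves this direction over an arbitrary field
\cite[Section 4.1]{Mer}, and the argument above covers that statement too. In
characteristic $0$, the field generated by $\beta$ and $A$ embeds in $\C$. In
characteristic $p$, no hypothesis on $\beta$ is needed. If $\beta$ is not a root
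of unity, replace $\Z$ and $\Q$ by $\F_p$ and omit the norms, since $\F_p[X]$
has finitely many elements of degree less than $m$. If $\beta$ is a root of
unity, the slopes and constant terms of the elements of $\Gamma$ lie in the
finite sets $\F_p(\beta)$ and $\sum_{a\in A}\F_p(\beta)a$. Then $\Gamma$ is
finite, and an automaton can store both products.
\end{rem}

\subsection{Converse}

\begin{prop}\label{converse}
Let $\beta$ be algebraic with a conjugate $\gamma$ of modulus $1$, and put
$N:=\lfloor\ell/2\rfloor$. Then $\{-N,\dots,N\}$ has infinitely many carries.
\end{prop}

The idea is that the sequence $\re(\gamma^{-j})$ is annihilated by $f$. If we
vary its amplitude slowly and round it, we obtain a large $Q$ for which $fQ$ is
still small.

\begin{proof}
Let $n\geq1$ be an integer. For $j\in\Z$, put
\[ \tau_j:=\max\Bigl(0,\ n-\frac{\abs j}{3d\ell}\Bigr), \]
and let $q_j$ be an integer nearest to $\tau_j\re(\gamma^{-j})$. Then
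$Q:=\sum_jq_jX^j$ is a Laurent polynomial, and $q_0=n$.

Let $P:=fQ$. Since $\sum_if_i\re(\gamma^{i-j})=\re(\gamma^{-j}f(\gamma))=0$, the
coefficients of $P$ are
\[ p_j=\sum_{i=0}^df_i\,q_{j-i}
      =\sum_{i=0}^df_i\bigl(q_{j-i}-\tau_j\re(\gamma^{i-j})\bigr). \]
Each bracket has modulus at most
$\frac12+\abs{\tau_{j-i}-\tau_j}\le\frac12+\frac1{3\ell}$. Hence
$\abs{p_j}\le\frac\ell2+\frac13$, and since $p_j$ is an integer,
$\abs{p_j}\le N$. As $P(\beta)=0$, the number $P^+(\beta)$ is a carry of
$\{-N,\dots,N\}$.

As before, this carry is the value at $\beta$ of
\begin{equation}\label{cut}
 R:=P^+-fQ^+=fQ^--P^-,
\end{equation}
which is an integer polynomial of degree less than $d$. Its constant term is
$p_0-f_0n$, where $\abs{p_0}\le N$, and $f_0\ne0$ because $\beta\neq0$. So
infinitely many polynomials $R$ occur as $n$ grows. Their degrees are less than
$d$, so they take distinct values at $\beta$.
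\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(2)]
The set $A-A$ contains $\{-N,\dots,N\}$, so it has infinitely many carries. By
Lemma \ref{carries}, the language $L_A$ is not rational. By Lemma
\ref{generators}(2), the semigroup $\Gamma$ is not strongly automatic.
\end{proof}

\subsection{A family where the bound is optimal}

\begin{ex}
Let $s\ge2$ be an integer, and let $\beta$ be a root of $f=sX^2+X+s$. Then
$\abs\beta=1$ and $\lfloor\ell/2\rfloor=s$. For $A=\{0,\dots,N\}$, the semigroup
$\Gamma$ is strongly automatic if and only if $N<s$.

Indeed, Theorem \ref{main}(2) applies when $N\ge s$. Suppose $N<s$. The leading
coefficient of a nonzero multiple of $f$ in $\Z[X,X^{-1}]$ is divisible by $s$,
so the only carry of $A-A$ is $0$. Moreover $\beta$ is not an algebraic integer,
hence not a root of unity, and Lemmas \ref{carries} and \ref{generators}(1)
apply.
\end{ex}

\section{Examples}\label{examples}

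\subsection{Integer digits and the work of Frougny}

Let $\beta\ne0$ be algebraic with no conjugate of modulus $1$, and let
$D=\{-N,\dots,N\}$. Formula \eqref{cut} shows that the carry attached to $P=fQ$
depends only on $q_{-1},\dots,q_{-d}$. By \eqref{lower}, there are therefore at
most $(2\lfloor N/c\rfloor+1)^d$ carries. For $\beta=N=3$ we recover the three
states of the introduction.

Representations of zero with integer digits were studied well before
\cite{Mer}. Frougny \cite{Fro} relates their recognisability to the finiteness
of a set of remainders, which is the principle of Lemma \ref{carries} (see also
\cite[Section 4.1]{FP}). As we recall it, her paper also shows that division by
a polynomial preserves boundedness of coefficients exactly when there is no root
of modulus $1$, and deduces recognisability for monic polynomials without such a
root. We could not check this against the full text, which may also contain a
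form of the converse in that setting. We claim no novelty for \eqref{lower} or
for its use to bound carries.

For every algebraic base without conjugates of modulus $1$, the rationality of
the language of representations of zero with integer digits is Theorem 3 of
Akiyama, Thuswaldner and Za\"imi \cite{ATZ}. That statement does not include
arbitrary digits, transcendental bases or the converse. For infinite words in a
real base $\beta>1$, the corresponding criterion is that $\beta$ be a Pisot
number: see \cite{Fro,BF,FP}.

\subsection{A transcendental base}

Let $\beta$ be transcendental and $A=\{0,1,\beta\}$. In the proof of Proposition
\ref{direct}, each $T_t$ has degree at most $1$ and coefficients in
$\{-1,0,1\}$. So $V$ has no positive exponent, and $U=V$ is one of the constants
$-1$, $0$, $1$. This is one of the examples of \cite[Section 5.4]{Mer}.

\subsection{Mercat's proof and his Salem example}

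The only earlier proof of the whole criterion known to us is that of \cite{Mer}.
The description of the states as carries and the passage to coordinates over
$\Q(\beta)$ both appear there. For algebraic $\beta$, Mercat then realises a
subring of $\Q(\beta)$ as a lattice in a product of archimedean and $p$-adic
fields, using the product formula and the compactness of the ad\`ele class
group. Transcendental $\beta$ is treated by separate inductions on degrees and
coefficients. His converse splits the product of fields into contracting,
neutral and expanding parts, builds the digits by a covering argument, steers
the points of an unbounded domain to $0$ by descent, and uses the involution
$\beta\mapsto1/\beta$ to obtain paths in the other direction.

Here the lattice is replaced by the inequality \eqref{lower}, and the
transcendental case is the equality $U=V$. The covering, the descent and the
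involution are replaced by one explicit polynomial $Q$. Before rounding, this
polynomial comes from the familiar approximate eigenvector of the shift, a pure
frequency multiplied by a tent.

For the Salem number with minimal polynomial $X^4-2X^3+X^2-2X+1$ we have
$\ell=7$, so the digits $\{0,1,2,3\}$ give a semigroup that is not strongly
automatic. In a separate result, checked by computer, Mercat shows that the
digits $\{0,1\}$ already suffice for this base \cite[Section 4.3]{Mer}. That
result is not part of the criterion, and we do not reprove it.

\end{document}
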